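\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\D}{\mathcal D}
\newcommand{\be}{\mathbf e}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}

\title{Sharp Poisson approximation for self-loops and\\ multiple edges in the configuration model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be the number of self-loops and $M$ the number of pairs of parallel edges in the configuration model. Angel, van der Hofstad and Holmgren gave upper bounds on the total variation distances from $S$, $M$ and $S+M$ to Poisson laws.

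We determine the distance between $(S,M)$ and a pair of independent Poisson variables with the same means, up to absolute constants and for every degree sequence. It is comparable to the normalised difference of the two covariance matrices, truncated at one. The analogous statement holds for $S$. For $M$ and $S+M$ we obtain improved bounds that are sharp up to an explicit additive term.

For $n$ vertices of degree $r\ge3$, the joint distance is of order $\min(1,\sqrt r/n)$. Thus Poisson approximation holds exactly when $r=o(n^2)$, whereas the earlier bounds require $r=o(n)$. The proof combines a second-order form of the Stein--Chen method with a smoothness estimate for $M$ that allows large edge multiplicities.
\end{abstract}

\section{Introduction and motivation}

\subsection{Models and results}

Let $d_1\ge\dots\ge d_n\ge1$ be integers with even sum $\ell$, and give vertex $i$ a set of $d_i$ half-edges. The configuration model is the multigraph defined by a uniform perfect matching $G$ of all half-edges. Writing $X_{ij}$ for the number of edges joining $i$ and $j$, we study
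\[
S=\sum_iX_{ii},\qquad M=\sum_{i<j}\binom{X_{ij}}2,\qquad W=(S,M).
\]
We call a pair of parallel non-loop edges a \emph{double edge}, so that $M$ counts double edges. To exclude the trivial case, we assume $d_1\ge2$. Put
\[
x_i=d_i-1,\qquad a_i=d_ix_i,\qquad A=\sum_ia_i,\qquad B=\sum_{i<j}a_ia_j,\qquad \nu=A/\ell .
\]
For $V\in\{S,M,S+M\}$, let $\lambda_V=\E V$ and $\sigma_V=\sqrt{1\vee\lambda_V}$. Then
\[
\lambda_S=\frac{A}{2(\ell-1)},\qquad \lambda_M=\frac{B}{2(\ell-1)(\ell-3)}.
\]
We write $\TV(V)$ for the total variation distance between the law of $V$ and $\Po(\lambda_V)$, and $\TV(W)$ for that between the law of $W$ and $\Po(\lambda_S)\otimes\Po(\lambda_M)$. Unless stated otherwise, the constants in $\lesssim$, $\asymp$ and $O(\cdot)$, as well as $c,C>0$, are absolute.

The difference between the covariance matrix of $W$ and that of the Poisson pair has entries
\[
\kappa_{SS}=\Var S-\lambda_S,\qquad \kappa_{SM}=\Cov(S,M),\qquad \kappa_{MM}=\Var M-\lambda_M .
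\]
We measure its size by
\[
\delta=\frac{|\kappa_{SS}|}{\sigma_S^2}+\frac{|\kappa_{SM}|}{\sigma_S\sigma_M}+\frac{|\kappa_{MM}|}{\sigma_M^2}.
\]
Our main result says that this quantity determines the error.

\begin{theorem}[Sharp Poisson approximation]\label{thm:main}
For every degree sequence,
\[
\TV(W)\asymp1\wedge\delta\qquad\text{and}\qquad \TV(S)\asymp\frac{|\kappa_{SS}|}{\sigma_S^2}.
\]
\end{theorem}

To express this in terms of the degrees, define
\[
\bar d=\frac1A\sum_ia_id_i,\qquad \eta=\bar d-2+|2\lambda_S-1|,\qquad \rho_V=(1\wedge\lambda_V)\frac{\bar d}{\ell}.
\]
Note that $2\le\bar d\le d_1$. The parameter $\eta$ is small only when most half-edges belong to vertices of degree two. Let $K_1,\dots,K_4$ be independent vertices with law $\pi_i=d_i/\ell$, let $f(i,j)=x_ix_j\one_{\{i\ne j\}}$, and put
\begin{equation}\label{eq:omega}
\omega=\tfrac14\,\E\big[\big(f(K_1,K_2)-f(K_1,K_4)-f(K_3,K_2)+f(K_3,K_4)\big)^2\big].
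\end{equation}
Equivalently, $\omega$ is the minimum of $\E[(f(K_1,K_2)-g(K_1)-g(K_2))^2]$ over all functions $g$.

\begin{theorem}[The error in terms of the degrees]\label{thm:explicit}
For every degree sequence, $|\kappa_{SS}|\asymp\lambda_S\eta/\ell$. If $\eta\le1/10$, then $\delta\asymp\eta/\ell$. If $\eta>1/10$, then $1\wedge\delta\asymp1\wedge\delta^*$, where
\[
\delta^*=\rho_S+\frac{\lambda_M\bar d}{\ell\sigma_S\sigma_M}+\frac{\omega}{\ell\sigma_M^2}.
\]
\end{theorem}

The variables $M$ and $S+M$ can be much closer to Poisson than the pair $W$ is.

\begin{theorem}[Multiple edges and the total count]\label{thm:marg}
Let $V\in\{M,S+M\}$ with $\lambda_V>0$, and put $\delta_V=|\Var V-\lambda_V|/\sigma_V^2$. For every degree sequence,
\begin{equation}\label{eq:margup}
\TV(V)\lesssim\delta_V+\rho_V\asymp\frac{\omega+\lambda_V\bar d}{\ell\sigma_V^2}.
\end{equation}
If $d_1\le\ell/2$, then also
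\begin{equation}\label{eq:marglow}
\TV(V)\gtrsim(1\wedge\delta_V)\Big(\frac{\delta_V}{\delta_V+\rho_V}\Big)^2 .
\end{equation}
In particular, along any sequence with $d_1=o(\ell)$, we have $\TV(V)\to0$ if and only if $\delta_V\to0$.
\end{theorem}

We now compare these statements with earlier work. Poisson limits for $S$ and $M$ go back to Bollob\'as \cite{Bol}. Janson \cite{J09,J14} treated all degree sequences with bounded $\nu$, where the limit need not be Poisson. The closest result to ours is Theorem 1.1 of Angel, van der Hofstad and Holmgren \cite{AHH}. With $\mu_3=\sum_ia_i(d_i-2)/\ell$, it states that
\begin{equation}\label{eq:AHH}
\TV(S)\lesssim\frac{\nu^2}{\ell\sigma_S^2},\qquad \TV(V)\lesssim\frac{\mu_3^2+\nu^4}{\ell\sigma_V^2}\quad(V=M,\ S+M).
\end{equation}
They also prove joint convergence, without a rate, when the second moment of the degrees converges. Imai \cite{Imai} recently obtained upper bounds for a joint normal--Poisson approximation of $W$ together with the numbers of isolated edges and 2-stars. Johnson \cite{Joh} gave upper bounds for cycle counts in simple regular graphs of growing degree. We know of no earlier determination of the order of $\TV(W)$ for general degrees.

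Since $\omega\le(\mu_3+\nu)^2$, the bound \eqref{eq:margup} implies the second bound in \eqref{eq:AHH} when $\nu\ge1$. It can be much smaller. Indeed, the choice $g(i)=\nu x_i-\nu^2/2$ gives
\[
\omega\lesssim\Var(d_{K_1})^2+\frac{\nu^2}{\ell^2}\sum_id_i^4 ,
\]
so the variance of the size-biased degree takes the place of its second moment.

The first bound in \eqref{eq:AHH}, which we quote from the arXiv version, needs a correction. A term $\mu_3/\ell$ occurs in case (a) of its proof and cannot be dropped. For example, with one vertex of degree about $\sqrt n$ and all others of degree three, Theorems \ref{thm:main} and \ref{thm:explicit} give $\TV(S)\asymp n^{-1/2}$. We do not use \eqref{eq:AHH}.

\subsection{Regular and power-law degrees}

\begin{corollary}[Regular degrees]\label{cor:reg}
Let $n\ge2$ and $d_i=r$ for all $i$. If $r=2$, then $\TV(W)\asymp\TV(S)\asymp n^{-2}$. If $r\ge3$, then
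\[
\TV(S)\asymp\frac1n,\qquad \TV(W)\asymp1\wedge\frac{\sqrt r}{n},\qquad \TV(V)\lesssim1\wedge\Big(\frac1n+\frac r{n^2}\Big)\quad(V=M,\ S+M).
\]
The last bound has a matching lower bound when $r\le cn$ or $r\ge Cn$.
\end{corollary}

Here \eqref{eq:AHH} gives $\TV(V)\lesssim r/n$. In the new range $n\ll r\ll n^2$, a typical pair of vertices is joined by a diverging number of edges, and yet $M$ is close to Poisson in total variation.

\begin{corollary}[Power-law degrees]\label{cor:pl}
Let $\tau>2$, $d_i\ge3$ and $d_i\asymp(n/i)^{1/(\tau-1)}$. Then, with constants depending on $\tau$ and on those in the hypothesis,
\[
\TV(W)\asymp\begin{cases}
n^{-1},&\tau>4,\\
n^{-1}(\log n)^2,&\tau=4,\\
n^{-3(\tau-3)/(\tau-1)},&3<\tau<4,\\
(\log n)^{-2},&\tau=3,\\
1,&2<\tau<3.
\end{cases}
\]
For $\tau\le4$, the distances $\TV(M)$ and $\TV(S+M)$ have the same order as $\TV(W)$.
\end{corollary}

\subsection{Discussion and open problems}

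Theorem \ref{thm:main} is an analogue of the two-sided bound of Barbour and Hall \cite{BH} for independent indicators. Versions of that bound for monotone couplings are in \cite[Chapter 3]{BHJ}. Double edges have correlations of both signs, and these can almost cancel. Taking absolute values in the Stein--Chen method loses this cancellation.

We use the rewiring coupling of \cite{AHH} twice in succession, which isolates the covariance as the leading term. The remainder is controlled by the smoothness of the law of $M$. This use of smoothness follows Barbour and Xia \cite{BX}, and the use of Landau--Kolmogorov inequalities to establish it follows R\"ollin and Ross \cite{RR}. We also use G\"otze's symmetrisation for quadratic forms \cite{Got}, the coordinatewise Stein equations of \cite{AGG}, and Tikhomirov's idea of a differential equation for the characteristic function \cite{Tik}. The double centring in \eqref{eq:omega} is familiar from linear statistics of matchings \cite{GR}. The main new estimate is Proposition \ref{prop:smooth}.

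Our results for $W$ and $S$ leave only the constants undetermined. Those for $M$ and $S+M$ are less complete: the bounds in Theorem \ref{thm:marg} do not match when $\delta_V=o(\rho_V)$, and we give no lower bound when $d_1>\ell/2$. We expect higher cumulants to determine the order in these cases.

\paragraph{Organization.} Section \ref{sec:prelim} contains analytic tools and second-moment computations. Section \ref{sec:coupl} proves the expansion and the smoothness estimate, and Section \ref{sec:proofs} deduces the results above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Poisson approximation and smoothness}

Write $\nabla g(k)=g(k+1)-g(k)$. For $\lambda>0$ and $\mathcal E\subset\Z_{\ge0}$, there is a function $g$ on $\Z$ such that
\begin{equation}\label{eq:stein}
\begin{gathered}
\lambda g(k+1)-kg(k)=\one_{\mathcal E}(k)-\Po(\lambda)(\mathcal E)\quad(k\ge0),\\
\|g\|_\infty\lesssim(1\vee\lambda)^{-1/2},\qquad \|\nabla g\|_\infty\lesssim(1\vee\lambda)^{-1}.
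\end{gathered}
\end{equation}
This is \cite[Lemma 1.1.1]{BHJ}, with $g(k)=g(1)$ for $k\le0$.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $P$ be a probability mass function on $\Z$, let $\sigma\ge4$ and $\mu\in\mathbb R$, and put $m=\sum_y|y-\mu|P(y)$. Then
\[
\|\nabla P\|_1\lesssim\sigma^{-1}+m\sigma^{-2}+\sigma^{3/2}\|\nabla^2P\|_2 .
\]
\end{lemma}

\begin{proof}
For every integer $b\ge1$, the discrete Taylor formula gives
\[
|\nabla P(y)|\le\frac{P(y)+P(y+b)}b+\sum_{j=0}^{b-2}|\nabla^2P(y+j)|.
\]
Sum this over $2^{k-1}\sigma\le|y-\mu|<2^k\sigma$, where $k\ge1$, with $b=\lceil2^{-3k/4}\sigma/4\rceil\le\sigma/2$. By Markov's inequality the first term contributes $O(2^{-k/4}m\sigma^{-2})$. By Cauchy--Schwarz the second contributes $O(2^{-k/4}\sigma^{3/2}\|\nabla^2P\|_2)$. On $|y-\mu|<\sigma$, take $b=\lceil\sigma/4\rceil$, which gives $O(\sigma^{-1}+\sigma^{3/2}\|\nabla^2P\|_2)$.
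\end{proof}

\begin{lemma}[Bilinear forms]\label{lem:bilinear}
Let $\xi,\chi$ be vectors whose entries are all independent and uniform on $\{0,1\}$. Let $Y=g_1(\xi)+g_2(\chi)+\xi^{\mathsf T}\Gamma\chi$, where $g_1,g_2$ are real functions, $|\Gamma_{pq}|\le2$, and at least $Q$ entries of $\Gamma$ equal $1$. Then
\[
|\E e^{\ii tY}|\le\exp\big(-c\,(1\wedge t^2Q)\big)\qquad(|t|\le\pi).
\]
\end{lemma}

\begin{proof}
Assume $Q\ge1$. Conditioning on some coordinates preserves the form of $Y$, so we may replace $\Gamma$ by any submatrix. Two applications of Cauchy--Schwarz give
\[
|\E e^{\ii tY}|^4\le\E\cos(tH),\qquad H=(\xi-\xi')^{\mathsf T}\Gamma(\chi-\chi'),
\]
where the primes denote independent copies. With $\|\Gamma\|$ the Frobenius norm, $\E H^2=\|\Gamma\|^2/4$. Linear forms $\Xi$ in $\xi-\xi'$ satisfy $\E\Xi^4\le3(\E\Xi^2)^2$, so Minkowski's inequality gives $\E H^4\le9(\E H^2)^2$. Hence $\E\cos(tH)\le1-t^2\|\Gamma\|^2/32$ whenever $t^2\|\Gamma\|^2\le4$.

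If $|t|\le1$ and $t^2\|\Gamma\|^2>4$, repeatedly delete the row or column of smallest norm, keeping the matrix nonempty. Each deletion retains at least half of $\|\Gamma\|^2$, so we reach $2<t^2\|\Gamma\|^2\le4$. If $1<|t|\le\pi$, keep a single entry equal to $1$, for which $\E\cos(tH)=1-(1-\cos t)/4$.
\end{proof}

\subsection{Variances and covariance}

Lemma \ref{lem:var}(a) below holds for all $\ell$ and shows that $\kappa_{SS}\neq0$. Also $\TV(V)>0$ when $\lambda_V>0$, since $V$ is bounded. Our theorems therefore hold trivially for the finitely many degree sequences with $\ell$ below any fixed constant. Outside Lemma \ref{lem:var}(a), \emph{we assume that $\ell$ is large}. If $B=0$, then $M=0$ and $\omega=0$, and all terms involving double edges should be omitted.

Define
\[
A_i=A-a_i,\qquad \nu'=\frac{A_1}{\ell},\qquad \bar d'=\frac1{A_1}\sum_{i\ge2}a_id_i\le\bar d,\qquad w_{ij}=\frac{f(i,j)}{\ell},\qquad b_V=\frac{\lambda_V\bar d}{\ell}.
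\]
Let $(I,J)$ be an ordered pair of distinct vertices with $\Prob(I=i,J=j)=a_ia_j/(2B)$. This is the location of a uniformly chosen potential double edge. Put $L_p=\E w_{IJ}^p$.

For a non-increasing sequence $y_i\ge0$, the sum $2\sum_{i<j}y_iy_j$ lies between $(\sum_iy_i)(\sum_{i\ge2}y_i)$ and twice this product. Hence $AA_1\le2B\le2AA_1$. In particular, $\Prob(I=i)=a_iA_i/(2B)$ is at least $a_i/(2A)$. It is at most $a_1/A$ for $i=1$, and at most $a_i/A_1$ for $i\ge2$. Consequently,
\begin{equation}\label{eq:basic}
\lambda_M\asymp\nu\nu',\qquad L_1\asymp\bar d\bar d'/\ell,\qquad \bar d/2\le\E d_I\le2\bar d .
\end{equation}
Cauchy--Schwarz, the bound $A\le d_1\ell$ and the bound $w_{ij}^2\le B/\ell^2$ give
\begin{equation}\label{eq:basic2}
\nu\le\bar d-1,\qquad d_1^2\le2\bar d\ell,\qquad \max_{i,j}w_{ij}\lesssim\sigma_M .
\end{equation}
We also note that $\nu'\lesssim\sigma_M$. Finally, $\lambda_M\lesssim\lambda_S^2$, so that $\rho_M\lesssim\rho_S$.

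\begin{lemma}[Second moments]\label{lem:var}
There is an absolute constant $C_0\ge8$ such that the following hold.
\begin{enumerate}
\item[(a)] $|\kappa_{SS}|\asymp\lambda_S\eta/\ell$, and $1/\ell\le\eta\lesssim\bar d$.
\item[(b)] $|\kappa_{SM}|\lesssim b_M$, and $|\kappa_{SM}|\asymp b_M$ if $C_0\le\bar d\le\ell/C_0$.
\item[(c)] $\kappa_{MM}=\omega/(2\ell)+O(b_M)$.
\item[(d)] If $\eta\le1/10$, then $|\kappa_{SM}|+|\kappa_{MM}|\lesssim\eta/\ell$, and
\begin{equation}\label{eq:near2}
\sum_{i:\,d_i\ge3}d_i^3\lesssim\eta\ell,\quad A_1\asymp A\asymp\ell,\quad \lambda_S=\tfrac12+O(\eta),\quad \lambda_M=\tfrac14+O(\eta).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Conditionally on a given loop or double edge, the other half-edges are matched uniformly. At each vertex involved, $a_i$ decreases by $\theta_i=4d_i-6$. For a double edge between $i$ and $j$, the sum $B$ becomes $B-\theta_iA_i-\theta_jA_j+\theta_i\theta_j$. In addition, every further edge between $i$ and $j$ forms two double edges with the given ones. Averaging the conditional means over the given loop or double edge yields
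\begin{gather}
\kappa_{SS}=\frac{\lambda_S}{\ell-3}\,(2\lambda_S+3-2\bar d),\qquad
\kappa_{SM}=\frac{\lambda_M}{\ell-5}\,(4\lambda_S+6-4\E d_I),\label{eq:kS}\\
\frac{\kappa_{MM}}{\lambda_M}=\frac{2\E[(d_I-2)(d_J-2)]}{\ell-5}+\frac{16(\ell-4)\lambda_M-\E[2\theta_IA_I-\theta_I\theta_J]}{2(\ell-5)(\ell-7)}.\label{eq:kM}
\end{gather}

(a) The case $\ell=2$ is immediate, so let $\ell\ge4$. Put $y=2\lambda_S-1=(A-\ell+1)/(\ell-1)$. Since $A$ and $\ell$ are even, $|y|\ge1/(\ell-1)$, and $\eta\lesssim\bar d$ follows from \eqref{eq:basic2}. It remains to show $|y-2(\bar d-2)|\asymp\eta$, which is clear if $y<0$ or $\bar d=2$. Otherwise $\ell(\bar d-2)\ge3$, because either $\bar d\ge3$, or $A<2\ell$ and $A(\bar d-2)\ge6$. Then \eqref{eq:basic2} gives
\[
0<y\le\frac{\ell(\bar d-2)+1}{\ell-1}\le\frac{16}9(\bar d-2),
\]
which suffices.

(b) The upper bound follows from \eqref{eq:basic}--\eqref{eq:kS}. For the lower bound, suppose first that $a_1\le A/4$. Then $\Prob(I=i)\ge3a_i/(4A)$, so $4\E d_I\ge3\bar d$, while $4\lambda_S+6\le\frac52\bar d$ for large $C_0$. If $a_1>A/4$, then $d_1\le4\bar d$ and $\nu\le64\bar d^2/\ell$. Hence $4\lambda_S+6\le\bar d$ for large $C_0$, while $4\E d_I\ge2\bar d$.

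(c) Using $\E d_I\le2\bar d$, $\nu\le\bar d$ and $d_J\le\ell$ in \eqref{eq:kM}, we obtain
\[
\frac{\kappa_{MM}}{\lambda_M}=\frac2\ell\,\E\Big[x_Ix_J-\frac{2x_IA_I}{\ell}+\frac{2B}{\ell^2}\Big]+O(\bar d/\ell).
\]
Expanding the square in \eqref{eq:omega} gives
\[
\omega=\E f(K_1,K_2)^2-2\E[f(K_1,K_2)f(K_1,K_4)]+(\E f(K_1,K_2))^2
=\frac{2B}{\ell^2}\,\E\Big[x_Ix_J-\frac{2x_IA_I}{\ell}+\frac{2B}{\ell^2}\Big].
\]
The claim follows, since $4\lambda_M=(1+O(1/\ell))\,2B/\ell^2$ and $\omega/\ell^2\lesssim\lambda_M\E[x_Ix_J]/\ell^2\lesssim b_M$.

(d) We have $A\asymp\ell$ and $\sum_ia_i(d_i-2)=A(\bar d-2)\lesssim\eta\ell$. This gives $a_1\lesssim\ell^{2/3}$ and $\sum_ia_i^2\lesssim\eta\ell^2$, and \eqref{eq:near2} follows. It also gives $\E[d_Id_J;\,d_I\vee d_J\ge3]\lesssim\eta$. We may therefore put $d_I=d_J=2$, $A_I=\ell$, $\lambda_S=1/2$ and $\lambda_M=1/4$ in \eqref{eq:kS} and \eqref{eq:kM}, at a cost of $O(\eta/\ell)$. The terms of order $1/\ell$ then cancel.
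\end{proof}

The next lemma shows that the remainders in our expansion are no larger than the main terms.

\begin{lemma}[Moments of the multiplicities]\label{lem:L}
If $d_1\le\ell/2$, then
\[
\lambda_ML_1\lesssim\omega/\ell+\nu'b_M,\qquad \lambda_ML_2\lesssim\sigma_M\,\omega/\ell .
\]
In particular, $\lambda_M(L_1+L_2)\lesssim\sigma_M(\omega/\ell+b_M)$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:omlow}
\omega\gtrsim\sum_{i<j:\,x_j>16\nu'}\pi_i\pi_jx_i^2x_j^2,\qquad \omega\gtrsim\sum_{i<j}\pi_i^2\pi_jx_i^2x_j^2 .
\end{equation}
By Markov's inequality, $\{k\ge2:x_k\le4\nu'\}$ has $\pi$-measure at least $1/4$. If $K_3,K_4$ lie in this set and $(K_1,K_2)=(i,j)$ with $i<j$ and $x_j>16\nu'$, then the alternating sum in \eqref{eq:omega} is at least $x_ix_j/2$. This gives the first bound. If $K_1=K_2=i$, $K_3=j>i$ and $K_4\ne i$, then the alternating sum is at most $-x_ix_j$. This gives the second.

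Now $\lambda_ML_p\asymp\ell^{-p}\sum_{i<j}\pi_i\pi_j(x_ix_j)^{p+1}$. By the first bound in \eqref{eq:omlow}, the terms with $x_j>16\nu'$ contribute $O(\omega/\ell)$ for $p=1$. For $p=2$ they contribute $O(\sigma_M\omega/\ell)$, since $w_{ij}\lesssim\sigma_M$. For $p=1$, the other terms contribute $O(\nu'\lambda_M\E d_I/\ell)=O(\nu'b_M)$. For $p=2$ we use $x_ix_j\le16\nu'\ell\pi_i$ and the second bound in \eqref{eq:omlow}, which shows that they contribute $O(\nu'\omega/\ell)$.
\end{proof}

\section{Couplings and smoothness in the configuration model}\label{sec:coupl}

\subsection{Rewiring}

Let $F$ be a partial matching with a bounded number of edges. We write $T(F)$ for the set of vertices it meets, and $\Prob_F$ for the law of $G$ given $F\subset G$. Put
\[
w(F)=\sum_{u,v\in T(F)}w_{uv},\qquad
\Lambda(F)=w(F)+\sum_{u\in T(F)}\E w_{uK_1}+\E w_{K_1K_2}.
\]
By \eqref{eq:basic2}, $\Lambda(F)\lesssim\sigma_M$. Let $\be_1,\be_2$ be the unit vectors of $\Z^2$, with difference operators $\nabla_1,\nabla_2$. An \emph{$F$-shift} is a random vector
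\[
Z=z+\be_2\sum_\beta c_\beta\one_{\{\beta\in G\}},\qquad z\in\Z^2,\quad|z_1|\le20,\quad c_\beta\in\Z .
\]
Here $\beta$ runs over the pairs of half-edges that are not used by $F$ and lie at two distinct vertices of $T(F)$. There are at most $x_ux_v$ such pairs between $u$ and $v$, so $\sum_\beta\Prob_F(\beta\in G)\lesssim w(F)$. We call the shift \emph{bounded} if $z$ and all $c_\beta$ are $O(1)$. For $h:\Z^2\to\mathbb C$ and $r=1,2$, define
\[
[h]_r=\sup\big\{|\E_F\nabla_rh(W+Z)|:\ |F|\le11,\ Z\text{ an $F$-shift}\big\}\le\|\nabla_rh\|_\infty .
\]

Let $|F|\le10$ and let $Z$ be a bounded $F$-shift. Pass from $W$ to $W+Z$ in unit steps, first adding $z$ and then the terms $c_\beta\one_{\{\beta\in G\}}\be_2$ in a fixed order. A step belonging to $\beta$ is taken only when $\beta\in G$. Hence
\begin{equation}\label{eq:tele}
\E_F[h(W+Z)-h(W)]=\sum_\iota p_\iota\,\E_{F_\iota}\nabla_{r_\iota}h(W+Z_\iota),
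\end{equation}
where either $F_\iota=F$ and $p_\iota=\pm1$, or $F_\iota=F\cup\{\beta\}$ and $p_\iota=\pm\Prob_F(\beta\in G)$. In both cases $T(F_\iota)=T(F)$, and $Z_\iota$ is a bounded $F_\iota$-shift. None of these data depends on $h$, and
\[
\sum_{r_\iota=1}|p_\iota|=|z_1|,\qquad \sum_{r_\iota=2}|p_\iota|\lesssim|z_2|+w(F).
\]
In particular,
\begin{equation}\label{eq:lip}
|\E_F[h(W+Z)-h(W)]|\lesssim|z_1|\,[h]_1+(|z_2|+w(F))\,[h]_2 .
\end{equation}

We couple $\Prob_F$ with $\Prob$ by rewiring, as in \cite{AHH}. Treat the pairs $st$ of $F$ in a fixed order. If $st$ is absent, replace the edges $ss'$ and $tt'$ by $st$ and $s't'$. In each step all possible outcomes have equally many preimages, so the resulting matching $G^F$ has law $\Prob_F$.

Let $R$ be the set of edges of $G$ that contain a half-edge of $F$, so that $|R|\le2|F|$. Given $R$, the matching $G$ has law $\Prob_R$, and $G^F=(G\setminus R)\cup R'$ with $R'$ determined by $R$. Thus $W(G^F)-W(G)$ is a bounded $R$-shift. Its constant term is $W(R')-W(R)$, and $c_\beta$ is the number of edges of $R'$ parallel to $\beta$ minus the corresponding number for $R$.

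The partner of a given half-edge of $F$ lies at $k\notin T(F)$ with probability $O(\pi_k)$. The partners of two given half-edges lie at $k,k'\notin T(F)$ with probability $O(\pi_k\pi_{k'})$. Therefore
\begin{equation}\label{eq:wR}
\E w(R)\lesssim\Lambda(F).
\end{equation}

\subsection{A second-order expansion}

The two Stein discrepancies are
\[
\D_Sh=\E[S\,h(W-\be_1)]-\lambda_S\E h(W),\qquad \D_Mh=\E[M\,h(W-\be_2)]-\lambda_M\E h(W).
\]

\begin{proposition}[Expansion]\label{prop:exp}
For every $h:\Z^2\to\mathbb C$,
\begin{equation}\label{eq:first}
|\D_Sh|\lesssim b_S[h]_1+b_M[h]_2,\qquad |\D_Mh|\lesssim b_M[h]_1+\lambda_ML_1[h]_2 .
\end{equation}
Moreover, with $N_r=[\nabla_rh]_1+\sigma_M[\nabla_rh]_2$,
\begin{align}
\D_Sh&=\kappa_{SS}\E\nabla_1h(W)+\kappa_{SM}\E\nabla_2h(W)+O(b_SN_1+b_MN_2),\label{eq:secS}\\
\D_Mh&=\kappa_{SM}\E\nabla_1h(W)+\kappa_{MM}\E\nabla_2h(W)\notag\\
&\qquad+O\big(b_MN_1+\lambda_M(L_1+L_2)([\nabla_2h]_1+[\nabla_2h]_2)\big).\label{eq:secM}
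\end{align}
\end{proposition}

\begin{proof}
Each discrepancy has the form
\begin{equation}\label{eq:Dsum}
\sum_\alpha\Prob(\alpha\subset G)\big(\E_\alpha h(W-\be)-\E h(W)\big),
\end{equation}
where $\alpha$ runs over potential loops and $\be=\be_1$, or over potential double edges and $\be=\be_2$. Rewire with $F=\alpha$. Given $R$, the vector $W(G^\alpha)-\be-W(G)$ is a bounded $R$-shift with constant term $z=W(R')-W(R)-\be$.

\emph{(a) Loops.} Let $\alpha$ be a loop at $i$. Then $z=0$ if the two partners lie at distinct vertices other than $i$. Furthermore, $z_2\ne0$ only if they lie at a common vertex other than $i$. With \eqref{eq:wR}, this gives
\begin{equation}\label{eq:loop}
\E|z_1|\lesssim\frac{d_i+\nu}\ell,\qquad \E[|z_2|+w(R)]\lesssim\frac{d_iA_i}{\ell^2}+\frac B{\ell^3}.
\end{equation}
The loops at $i$ have total weight $a_i/(2(\ell-1))$ in \eqref{eq:Dsum}. Since $\sum_ia_id_iA_i=2B\,\E d_I$, the weighted sums of the two bounds are $O(b_S)$ and $O(b_M)$ respectively.

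\emph{(b) Double edges.} Let $\alpha$ join $i$ and $j$. Then $z=0$ if the four partners lie at distinct vertices outside $\{i,j\}$, so
\begin{equation}\label{eq:double}
\E|z|\lesssim(d_i+d_j+\nu)/\ell .
\end{equation}
Averaging over $\alpha$ replaces $(i,j)$ by $(I,J)$ and gives $\E|z|\lesssim\bar d/\ell\lesssim L_1$. For the same average, we claim that
\begin{equation}\label{eq:Lam}
\E\Lambda(R)^p\lesssim L_p\qquad(p=1,2).
\end{equation}
By Jensen's inequality and the bounds on the locations of partners, the left side is at most a constant times
\[
\E w_{IJ}^p+\E w_{IK_1}^p+\E w_{K_1K_2}^p,
\]
where $K_1,K_2$ are independent of $(I,J)$. The law of $(I,J)$ is that of $(K_1,K_2)$ biased by $w_{K_1K_2}$. Given $I=i$, the law of $J$ is that of $K_1$ biased by $w_{iK_1}$. Size biasing increases moments, so each of the three terms is at most $L_p$.

Now \eqref{eq:first} follows from (a), (b) and \eqref{eq:lip}.

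\emph{(c) The second rewiring.} Apply \eqref{eq:tele} under $\Prob_R$ to each summand of \eqref{eq:Dsum}. Here $|F_\iota|\le5$ and $\Lambda(F_\iota)=\Lambda(R)$. For $k=\nabla_{r_\iota}h$, we have
\begin{equation}\label{eq:second}
|\E_{F_\iota}k(W+Z_\iota)-\E k(W)|\lesssim[k]_1+(1+\Lambda(R))\,[k]_2 .
\end{equation}
Indeed, \eqref{eq:lip} bounds $\E_{F_\iota}[k(W+Z_\iota)-k(W)]$ in this way. To bound $\E_{F_\iota}k(W)-\E k(W)$, rewire a fresh matching so that it contains $F_\iota$, and use \eqref{eq:lip} and \eqref{eq:wR}.

Replace every expectation on the right of \eqref{eq:tele} by $\E\nabla_{r_\iota}h(W)$. This produces a linear combination of $\E\nabla_1h(W)$ and $\E\nabla_2h(W)$ whose coefficients do not depend on $h$. The replacement is exact for $h(y)=y_1$ and $h(y)=y_2$, which identifies the coefficients as those in \eqref{eq:secS} and \eqref{eq:secM}.

It remains to sum the errors \eqref{eq:second}. For loops, and for the steps with $r_\iota=1$ of double edges, use $\Lambda(R)\lesssim\sigma_M$ with (a) and (b). For the steps with $r_\iota=2$ of double edges, use
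\[
\E\big[(|z_2|+w(R))(1+\Lambda(R))\big]\lesssim\E\big[|z_2|+\Lambda(R)+\Lambda(R)^2\big]\lesssim L_1+L_2 .\qedhere
\]
\end{proof}

\subsection{Smoothness of the number of multiple edges}

\begin{proposition}[Smoothness]\label{prop:smooth}
If $d_1\le\ell/2$ and $\omega\le\ell\sigma_M^2$, then $[h]_2\lesssim\|h\|_\infty/\sigma_M$ for every bounded $h$.
\end{proposition}

\begin{proof}
Write $\sigma=\sigma_M$. We may assume that $\sigma$ is large, so that $\sigma^2=\lambda_M\asymp AA_1/\ell^2$. Fix $F$ with $|F|\le11$ and an $F$-shift $Z$. We construct independent switches that leave $S$ and $Z$ unchanged and under which $M$ is a sum of forms as in Lemma \ref{lem:bilinear}.

\emph{Step 1: The vertices $j\ge2$ have small weights.} Lemma \ref{lem:L} gives $L_1^2\le L_2\lesssim\sigma$. By \eqref{eq:basic}, this means that $\bar d\bar d'/\sqrt{AA_1}\lesssim\sigma^{-1/2}$.

We also have $\bar d'/\sqrt{A_1}\lesssim\bar d/\sqrt A$. This is clear if $A\le2A_1$. Otherwise $\bar d\ge d_1/2\gtrsim\sqrt A$, while $\bar d'\le d_2\lesssim\sqrt{A_1}$. Using $a_2^{3/2}\le A_1\bar d'$ and $A_1\le x_2\ell$, we conclude that
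\begin{equation}\label{eq:small}
(\bar d')^2/A_1\lesssim\sigma^{-1/2},\qquad d_2/\ell\le a_2/A_1\lesssim\sigma^{-1/6}.
\end{equation}

\emph{Step 2: The switches.} List the vertices $j\ge2$ with $j\notin T(F)$ and $2\le d_j\le2\bar d'$ in order of non-increasing degree. By Markov's inequality and \eqref{eq:small}, their weights $a_j$ sum to at least $A_1/3$. Cut the list into consecutive blocks of 100 vertices, discarding any remainder. From each block select the first three vertices, denoted $j',j'',j$ in this order. Let $U$ be the set of selected vertices and $U_0$ the set of the third ones. Monotonicity and \eqref{eq:small} give
\[
\sum_{j\in U_0}a_j\gtrsim A_1,\qquad \sum_{u\in U}a_u\le A_1/10,\qquad \sum_{u\in U}d_u\le\ell/10 .
\]

For $j\in U_0$, let $m_j=\lfloor d_j/2\rfloor$. For $1\le p\le m_j$, choose half-edges $s_p,t_p$ at $j$, $s_p'$ at $j'$ and $t_p'$ at $j''$, all distinct. Call a pair $\{s_p,s_p'\}$ or $\{t_p,t_p'\}$ \emph{active} if both its half-edges are matched to vertices outside $U$. \emph{Switching} an active pair exchanges the two partners.

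Switches commute and preserve the set of active pairs. They therefore partition the matchings containing $F$ into classes. A uniform element of a class is obtained from any given element by switching each active pair independently with probability $1/2$. Only edges between $U$ and its complement change, so $S$ and $Z$ are constant on each class. If $P$ is the mass function of $M$ on the class of $G$, then
\begin{equation}\label{eq:class}
|\E_F\nabla_2h(W+Z)|\le\|h\|_\infty\,\E_F\|\nabla P\|_1 .
\end{equation}

Up to a constant on the class, $M=\sum_{u\in U}\sum_{k\notin U}\binom{X_{uk}}2$. This is a sum of independent contributions, one for each selected triple. Let $v(s)$ be the unit vector in $\mathbb R^n$ of the vertex to which $s$ is matched in $G$. The contribution of a triple has the form in Lemma \ref{lem:bilinear}, with
\[
\Gamma_{pq}=\langle v(s_p')-v(s_p),\,v(t_q')-v(t_q)\rangle
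\]
for active pairs $\{s_p,s_p'\}$ and $\{t_q,t_q'\}$.

Let $E_{jpq}$ be the event that $s_p,t_q$ are matched to a common vertex $k\notin U$, and that $s_p',t_q'$ are matched to two distinct vertices outside $U\cup\{k\}$. On this event both pairs are active and $\Gamma_{pq}=1$. With $Q_j=\sum_{p,q}\one_{E_{jpq}}$, we obtain
\begin{equation}\label{eq:cf}
\Big|\sum_yP(y)e^{\ii ty}\Big|\le\exp\Big(-c\sum_{j\in U_0}(1\wedge t^2Q_j)\Big)\qquad(|t|\le\pi).
\end{equation}

\emph{Step 3: The counts $Q_j$.} Consider the half-edges outside $U$ that are not used by $F$. The number of ordered pairs of them at a common vertex is of order $A$. Indeed, the vertices outside $U\cup T(F)\cup\{1\}$ supply at least $A_1/2$ pairs, and vertex $1$ supplies at least $a_1/2-O(1)$. Moreover, at least $\ell/4$ of these half-edges avoid any two given vertices, by \eqref{eq:small} and $d_1\le\ell/2$. Hence $\Prob_F(E_{jpq})\asymp A/\ell^2$, and
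\[
\sum_j\E_FQ_j\asymp\sigma^2,\qquad \E_FQ_j\lesssim(\bar d')^2A/\ell^2\lesssim\sigma^{3/2}.
\]

Two distinct events with the same $j$ and a common index $p$ or $q$ force three given half-edges to be matched to one vertex. This has probability $O(A\bar d/\ell^3)$. The total over all such pairs of events is
\[
O\Big(\sum_jm_j^3\,A\bar d/\ell^3\Big)=O(\sigma^2L_1)=O(\sigma^{5/2}).
\]
Any other two distinct events involve disjoint sets of half-edges in $U$. Each event is a disjoint union of events that prescribe four edges. Their joint probability is therefore at most $1+O(1/\ell)$ times the product of their probabilities. Since $\sigma\lesssim\ell$, we get
\[
\Var_F\Big(\sum_jQ_j\Big)\lesssim\sigma^{5/2}+\frac{\sigma^4}\ell\lesssim\sigma^3,\qquad
\sum_j\Var_FQ_j\lesssim\sigma^{5/2}+\frac{\sigma^{7/2}}\ell\lesssim\sigma^{5/2}.
\]
By Chebyshev's inequality, with probability $1-O(1/\sigma)$ we have both $\sum_jQ_j\ge c\sigma^2$ and $\max_jQ_j\le\sigma^{7/4}$. On this event, the right side of \eqref{eq:cf} is at most $\exp(-c(t^2\sigma^2\wedge\sigma^{1/4}))$. Parseval's identity then gives $\|\nabla^2P\|_2\lesssim\sigma^{-5/2}$.

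\emph{Step 4: Conclusion.} Lemma \ref{lem:var}(c) gives $\Var M\lesssim\sigma^2$. Rewiring changes $M$ by $O(1+\Lambda(F))=O(\sigma)$ in mean, so $\E_F|M-\lambda_M|\lesssim\sigma$. Apply Lemma \ref{lem:interp} with $\mu=\lambda_M$ on the event of Step 3, and use $\|\nabla P\|_1\le2$ on its complement. This gives $\E_F\|\nabla P\|_1\lesssim1/\sigma$, and \eqref{eq:class} completes the proof.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\paragraph{Proof of Theorem \ref{thm:explicit}.}
The first two assertions follow from Lemma \ref{lem:var}(a) and (d). Let $\eta>1/10$. Then $\eta\asymp\bar d$, so $|\kappa_{SS}|/\sigma_S^2\asymp\rho_S$. If $\bar d>\ell/C_0$, then $\lambda_S\gtrsim1$, and $\delta$ and $\delta^*$ are both bounded away from zero. We claim that
\begin{equation}\label{eq:dd}
\delta\asymp\delta^*\qquad\text{if }\eta>1/10\text{ and }\bar d\le\ell/C_0 .
\end{equation}
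By Lemma \ref{lem:var}(c) and $\rho_M\lesssim\rho_S$, the third terms of $\delta$ and $\delta^*$ are comparable up to an additive $O(\rho_S)$. By Lemma \ref{lem:var}(b), the second terms are comparable when $\bar d\ge C_0$. When $\bar d<C_0$, we have $\nu\lesssim1$, and both second terms are $O(\rho_S)$. \qed

\subsection{Upper bounds}

\paragraph{Proof of \eqref{eq:margup}.}
Lemma \ref{lem:var} gives $\Var V-\lambda_V=\omega/(2\ell)+O(b_V)$, which proves the relation $\asymp$. If $d_1>\ell/2$, then $\TV(V)\le1\wedge\lambda_V\lesssim\rho_V$. So let $d_1\le\ell/2$.

Take $g$ from \eqref{eq:stein} with $\lambda=\lambda_V$. For $V=M$, we must bound $\D_Mh$ with $h(y)=g(y_2+1)$. For $V=S+M$, we must bound $\D_Sh+\D_Mh$ with $h(y)=g(y_1+y_2+1)$. In both cases $\|\nabla_rh\|_\infty\lesssim\sigma_V^{-2}$. In the second case, \eqref{eq:first} gives $|\D_Sh|\lesssim\rho_V$. It thus suffices to prove
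\begin{equation}\label{eq:goal}
|\D_Mh|\lesssim(\omega/\ell+b_M)/\sigma_V^2 .
\end{equation}
If $\nu'\le1$, this follows from \eqref{eq:first} and Lemma \ref{lem:L}.

If $\nu'>1$, then $\sigma_V\asymp\sigma_M$. We may assume $\omega\le\ell\sigma_M^2$, since otherwise \eqref{eq:margup} is trivial. Proposition \ref{prop:smooth} gives $[\nabla_rh]_2\lesssim\sigma_V^{-2}\sigma_M^{-1}$. For our two choices of $h$, the quantity $[\nabla_rh]_1$ equals either $0$ or $[\nabla_rh]_2$. Hence \eqref{eq:secM} yields
\[
|\D_Mh|\lesssim\sigma_V^{-2}\Big(|\kappa_{SM}|+|\kappa_{MM}|+b_M+\frac{\lambda_M(L_1+L_2)}{\sigma_M}\Big),
\]
and \eqref{eq:goal} follows from Lemmas \ref{lem:var} and \ref{lem:L}. \qed

\paragraph{Upper bounds in Theorem \ref{thm:main} for $\eta>1/10$.}
Applying \eqref{eq:first} to $h(y)=g(y_1+1)$, with $g$ from \eqref{eq:stein} for $\lambda=\lambda_S$, gives $\TV(S)\lesssim\rho_S\asymp|\kappa_{SS}|/\sigma_S^2$.

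For $W$ it suffices to show $\TV(W)\lesssim\delta^*$. We may assume $d_1\le\ell/2$ and $\omega\le\ell\sigma_M^2$, as otherwise $\delta^*\gtrsim1$. Given $\mathcal E\subset\Z_{\ge0}^2$, let $g_m$ solve \eqref{eq:stein} for $\lambda_S$ and the section $\{k:(k,m)\in\mathcal E\}$. Put $h(y)=g_{y_2}(y_1+1)$. Then $-\D_Sh$ is the difference between the probabilities of $\mathcal E$ under the law of $W$ and under the product of $\Po(\lambda_S)$ with the law of $M$. Consequently,
\begin{equation}\label{eq:joint}
\TV(W)\le\sup_{\mathcal E}|\D_Sh|+\TV(M).
\end{equation}
We have $[h]_1\lesssim\sigma_S^{-2}$, and Proposition \ref{prop:smooth} gives $[h]_2\lesssim(\sigma_S\sigma_M)^{-1}$. By \eqref{eq:first} and \eqref{eq:margup}, the right side of \eqref{eq:joint} is $O(\delta^*)$. \qed

\subsection{Lower bounds}

Let $|s|\le1/\sigma_S$ and $|t|\le1/\sigma_M$, and assume that $t=0$ or $d_1\le\ell/2$. Put $h(y)=e^{\ii(sy_1+ty_2)}$, $\zeta_1=e^{\ii s}-1$ and $\zeta_2=e^{\ii t}-1$. The characteristic functions of $W$ and of the Poisson pair are
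\[
\phi=\E[(1+\zeta_1)^S(1+\zeta_2)^M],\qquad \psi=\exp(\lambda_S\zeta_1+\lambda_M\zeta_2),
\]
and $|\psi|\ge e^{-1}$. Define $u=|s|+\sigma_M|t|$ and
\[
\Phi=\tfrac12\kappa_{SS}\zeta_1^2+\kappa_{SM}\zeta_1\zeta_2+\tfrac12\kappa_{MM}\zeta_2^2,\qquad
\Psi=b_Ss^2+b_M|st|+(b_M+\omega/\ell)t^2 .
\]
Lemma \ref{lem:var} gives $|\Phi|\lesssim\Psi$. Suppose that $\Psi\le1$.

The derivatives of $\phi/\psi$ in $\zeta_1$ and $\zeta_2$ are $\D_Sh/\psi$ and $\D_Mh/\psi$. Also $\E\nabla_rh(W)=\zeta_r\phi$, $N_1\le|s|u$ and $N_2\le|t|u$. Hence \eqref{eq:secS}, \eqref{eq:secM} and Lemma \ref{lem:L} give
\[
\frac{\partial}{\partial\zeta_1}\frac{e^{-\Phi}\phi}{\psi}=O\big((b_S|s|+b_M|t|)u\big),\qquad
\frac{\partial}{\partial\zeta_2}\frac{e^{-\Phi}\phi}{\psi}\bigg|_{s=0}=O\big((b_M+\omega/\ell)|t|u\big).
\]
Integrating from $(0,0)$ to $(0,t)$, and then to $(s,t)$, we find
\begin{equation}\label{eq:fourier}
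\phi/\psi=1+\Phi+O\big(\Psi(\Psi+u)\big).
\end{equation}
We combine this with the fact that two characteristic functions differ by at most twice the total variation distance.

\paragraph{Lower bounds in Theorem \ref{thm:main} for $\eta>1/10$.}
At $(s,t)=(\varepsilon/\sigma_S,0)$, we have $|\Phi|\asymp\Psi=\varepsilon^2\rho_S$ and $u\le\varepsilon$. Since $\rho_S\le1$, a small absolute $\varepsilon$ in \eqref{eq:fourier} gives $\TV(S)\gtrsim\rho_S$. If $\bar d>\ell/C_0$, this also gives $\TV(W)\ge\TV(S)\gtrsim1$.

Otherwise \eqref{eq:dd} holds, and $d_1\le\ell/2$ by \eqref{eq:basic2}. Consider the three points
\[
(\varepsilon/\sigma_S,0),\qquad(0,\varepsilon/\sigma_M),\qquad(\varepsilon/\sigma_S,\varepsilon/\sigma_M).
\]
At each of them $\Psi\lesssim\varepsilon^2\delta$ and $u\le2\varepsilon$. At one of them $|\Phi|\gtrsim\varepsilon^2\delta$, because the three values of $\Phi$ determine its three terms by subtraction. Taking $\varepsilon=c(1+\delta)^{-1/2}$ with $c$ small, we obtain $\TV(W)\gtrsim\delta/(1+\delta)$. \qed

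\paragraph{Proof of \eqref{eq:marglow}.}
Assume $\delta_V>0$ and put $\gamma=\delta_V/(\delta_V+\rho_V)$. Take $t=\varepsilon/\sigma_V$, with $s=0$ if $V=M$ and $s=t$ if $V=S+M$. Then $|\Phi|\asymp\varepsilon^2\delta_V$, $\Psi\lesssim\varepsilon^2\delta_V/\gamma$ and $u\le2\varepsilon$. For $\varepsilon=c\gamma(1+\delta_V)^{-1/2}$ with $c$ small, the error in \eqref{eq:fourier} is at most $|\Phi|/2$. Thus $\TV(V)\gtrsim\varepsilon^2\delta_V$, which completes the proof of Theorem \ref{thm:marg}. \qed

\subsection{Degrees that are mostly equal to two}

\paragraph{Conclusion of the proof of Theorem \ref{thm:main}.}
Let $\eta\le1/10$. Now $\delta\asymp|\kappa_{SS}|\asymp\eta/\ell$, which can be as small as $\ell^{-2}$, so we need a further cancellation. We claim that
\begin{equation}\label{eq:claim}
|\D_Sh|+|\D_Mh|\lesssim\eta/\ell\qquad\text{whenever }|h(y)|\lesssim(1+|y_1|)^2 .
\end{equation}

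The estimates \eqref{eq:near2} remain valid, with the same $\eta$, if we delete one or two vertices of degree two. The factorial moments of $S$ of any fixed order are bounded, and rewiring changes $S$ by $O(1)$. Hence $\E_F(1+S)^2\lesssim1$ and $[h]_r\lesssim1$. By \eqref{eq:first}, for all these degree sequences and all such $h$,
\begin{equation}\label{eq:crude}
|\D_Sh|+|\D_Mh|\lesssim1/\ell\le\eta .
\end{equation}

Let $G'$ be the configuration model with one vertex of degree two deleted, and let $W'=(S',M')$ be its counts. We can generate $G$ from $G'$ as follows. With probability $1/(\ell-1)$, add the missing vertex with a loop. Otherwise insert it into a uniformly chosen oriented edge.

Insertion into a loop changes the counts by $\be_2-\be_1$. Insertion into a non-loop edge of multiplicity $k$ changes them by $-(k-1)\be_2$. Therefore
\begin{align*}
(\ell-1)\big(\E h(W)-\E h(W')\big)=\E\big[&h(W'+\be_1)-h(W')+2S'\big(h(W'-\be_1+\be_2)-h(W')\big)\\
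&+4M'\big(h(W'-\be_2)-h(W')\big)\big]+O\big(\E[\Theta(1+S')^2]\big),
\end{align*}
where $\Theta$ is the number of triples of parallel non-loop edges in $G'$. Conditioning on each triple and using \eqref{eq:near2}, we see that the error term is $O(\eta^2/\ell)$. By \eqref{eq:crude} and \eqref{eq:near2}, the main term equals
\[
\E\big[h(W'+\be_1)-h(W')\big]+\E\big[h(W'+\be_2)-h(W'+\be_1)\big]+\E\big[h(W')-h(W'+\be_2)\big]+O(\eta),
\]
and the three expectations cancel. So deleting a vertex of degree two changes $\E h(W)$ by $O(\eta/\ell)$. The same argument applies to a second deletion.

Now consider \eqref{eq:Dsum}. If all vertices of $\alpha$ have degree two, then under $\Prob_\alpha$ the vector $W-\be$ has the law of the counts with these vertices deleted. Such $\alpha$ contribute $O(\eta/\ell)$ in total. For the other $\alpha$, we use \eqref{eq:lip}, \eqref{eq:wR}, \eqref{eq:loop} and \eqref{eq:double}. The difference of expectations is $O(d_i/\ell)$ for a loop at $i$, and $O(d_id_j/\ell)$ for a double edge between $i$ and $j$. Their total contribution is at most a constant times
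\[
\sum_{i:\,d_i\ge3}\frac{a_id_i}{\ell^2}+\sum_{i:\,d_i\ge3}\sum_j\frac{a_id_ia_jd_j}{\ell^3}\lesssim\frac\eta\ell .
\]
This proves \eqref{eq:claim}.

The solutions of \eqref{eq:stein} are bounded, so \eqref{eq:claim} and \eqref{eq:joint} give $\TV(S)\le\TV(W)\lesssim\eta/\ell$. For the lower bound, let $|s|\le1$ and apply \eqref{eq:claim} to $s^{-2}(e^{\ii sy_1}-1-\ii sy_1)$. This gives
\[
\D_Se^{\ii sy_1}=\ii s\kappa_{SS}+O(s^2\eta/\ell).
\]
At $t=0$, the derivative of $\phi/\psi$ in $s$ is $\ii e^{\ii s}\psi^{-1}\D_Se^{\ii sy_1}$. Integration yields
\[
\phi/\psi=1-\tfrac12\kappa_{SS}s^2+O(|s|^3\eta/\ell).
\]
A small absolute value of $s$ now gives $\TV(W)\ge\TV(S)\gtrsim\eta/\ell$. \qed

\subsection{Proofs for regular and power-law degrees}

\paragraph{Proof of Corollary \ref{cor:reg}.}
For $r=2$, we have $\eta=1/(\ell-1)$. For $r\ge3$, we have
\[
\eta\ge1,\qquad \bar d=r,\qquad \lambda_S\asymp r,\qquad \lambda_M\asymp r^2,\qquad \omega=(r-1)^4(n-1)/n^2 .
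\]
Hence $\delta^*\asymp\sqrt r/n+r/n^2$, $\rho_V\asymp1/n$ and $\omega/(\ell\sigma_M^2)\asymp r/n^2$. This gives all the assertions except the last. If $r\ge Cn$, then $\delta_V\asymp r/n^2\gtrsim\rho_V$. If $r\le cn$, then $\kappa_{SS},\kappa_{SM}<0$ by \eqref{eq:kS}, and \eqref{eq:kM} gives
\[
\kappa_{MM}/\lambda_M=-2(r-2)/\ell+O(r/n^2).
\]
Thus $\delta_V\asymp1/n\asymp\rho_V$. In both cases \eqref{eq:marglow} gives the matching lower bound. \qed

\paragraph{Proof of Corollary \ref{cor:pl}.}
Here $\ell\asymp n$, $\nu'\asymp\nu$, $\bar d\asymp\mu_3/\nu$ and $\mu_3\gtrsim\nu^2\gtrsim1$. For $\tau>4$, all of $\nu,\mu_3,\omega$ are bounded, so $\delta^*\asymp1/n$. For $\tau\le4$, the first bound in \eqref{eq:omlow} gives $\omega\asymp\mu_3^2$, and $\mu_3/\nu\to\infty$. Hence, for large $n$,
\[
\delta^*\asymp\delta_V\asymp\frac{\mu_3^2}{n\nu^2}\gg\rho_V\qquad(V=M,\ S+M).
\]
It remains to insert the orders of the moments. The quantity $\mu_3$ has order $\log n$ for $\tau=4$, and order $n^{3/(\tau-1)-1}$ for $\tau<4$. The quantity $\nu$ has order $1$, $\log n$ and $n^{2/(\tau-1)-1}$ for $\tau>3$, $\tau=3$ and $\tau<3$ respectively. \qed

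\end{document}
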